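# False Alarm Rates for the Largest Eigenvalue of Moving-Window Wishart Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stream of $p$-dimensional observations can be monitored for an emerging low-rank signal by raising an alarm when the largest eigenvalue of the sample covariance matrix of the last $n$ observations crosses a threshold. We determine the false alarm rate of this procedure under real and complex Gaussian noise. The run length is asymptotically exponential with mean $1/(\nu q)$, where $q$ is the tail probability for one window and $\nu$ is an explicit factor that accounts for the overlap of windows. The dimension $p$ is unrestricted. A single formula covers mean run lengths from just above the order of $n$ up to exponential in $n$. We also obtain the tail probability and the Gumbel limit of the maximum over a finite scan.

## 1. Introduction

Sensor arrays, seismic networks and radio receivers produce long sequences of high-dimensional measurements. A new source appears in such data as a direction of increased variance, so it is natural to recompute the largest sample eigenvalue whenever an observation arrives. The user of this procedure must choose a threshold that keeps false alarms rare.

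The distribution of a single largest eigenvalue does not settle this choice. Consecutive windows share all but one of their observations, and exceedances therefore come in clusters. This paper computes the effect of the clustering to leading order, including the constant.

### 1.1. Problem setting and related studies

Let $\mathbb F=\mathbb R$ if $\beta=1$ and $\mathbb F=\mathbb C$ if $\beta=2$. Let $X_1,X_2,\dots$ be independent standard Gaussian vectors in $\mathbb F^p$, with $EX_sX_s^*=I_p$. A known noise covariance reduces to this case by whitening. For $t\ge0$, let $\lambda(t)$ be the largest eigenvalue of
$$W_t=\sum_{s=t+1}^{t+n}X_sX_s^* .$$
For a threshold $x$, put
$$\tau=\min\{t\ge0:\lambda(t)>x\},\qquad \bar F(x)=P(\lambda(0)>x),\qquad q=\bar F(x).$$
The mean $E\tau$ is the *average run length*. The nonzero eigenvalues $\lambda_1>\lambda_2>\cdots$ of $W_0$ have density proportional to
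$$\prod_{i<j}(\lambda_i-\lambda_j)^\beta\prod_i\lambda_i^{\beta(|n-p|+1)/2-1}e^{-\beta\lambda_i/2};\tag{1.1}$$
see James (1964).

A single window is well understood. Johansson (2000) and Johnstone (2001) proved Tracy–Widom limits. Ledoux and Rider (2010) and Baslingker (2026) give tail bounds. The probability $q$ can be evaluated by the algorithm of Chiani (2014), or by the importance sampling method of Jiang, Leder and Xu (2017).

Much less is known about $\tau$. For $p=1$ it is the crossing time of a moving sum, a classical subject (Komlós and Tusnády, 1975). Chan and Lai (2006) treat scan statistics built from random walks of fixed dimension. The closest work is that of Xie, Xie and Moustakides (2020), who study $\tau$ as the largest-eigenvalue Shewhart chart. They propose two approximations to $E\tau$. The first ignores the dependence between windows, and the second replaces the eigenvalue sequence by a Gaussian process. We know of no proof of an asymptotic formula for $E\tau$ when $p$ grows.

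Repeated exceedances have also been studied for nested minors of a Wigner matrix, by Paquette and Zeitouni (2017), Baslingker et al. (2024) and Bao et al. (2025). These authors obtain almost sure laws of fractional logarithm. Such laws depend on the logarithmic order of crossing probabilities, whereas the run length depends on their exact asymptotics.

### 1.2. Our contributions

We prove that $E\tau\sim1/(\nu q)$ and that $\tau/E\tau$ is asymptotically exponential. The dimension may be fixed, comparable to $n$, or arbitrarily larger than $n$. The factor $\nu$ depends on $(n,p,x)$ through a single number, and for complex data it is elementary.

The main difficulty occurs at thresholds near the spectral edge, which are the ones that give run lengths polynomial in $n$. When $p$ is comparable to $n$, a cluster then lasts for nearly $n^{2/3}$ steps. Replacing that many observations is far from a small perturbation of $W_0$. We show that, after the top singular pair is separated from the data, the comparison of two windows reduces exactly to a $2\times2$ matrix inequality, whatever their distance. This reduction controls the shape of a cluster and also excludes later returns above the threshold.

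Section 2 states the results and Section 3 evaluates them in several regimes. Section 4 proves the theorems, using lemmas established in the Appendix.

Limits are taken as $n\to\infty$, with $p$ and $x$ depending on $n$. We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\asymp b_n$ if the ratio stays between two positive constants. The constants $c,C>0$ do not depend on $n$, and inequalities are asserted for all large $n$.

## 2. Main results

### 2.1. The clustering factor

Suppose that $\kappa=x-(\sqrt n+\sqrt p)^2$ is positive, and define
$$\Delta=\sqrt{\kappa(\kappa+4\sqrt{np})},\qquad r=\frac{x+n-p+\Delta}{x+n-p-\Delta},\qquad \theta=\frac{\beta\Delta}{2x},\qquad N=\theta\kappa .$$
Our standing assumption is
$$N\to\infty,\qquad \kappa=O\big(\sqrt{n(n+p)}\big).\tag{A}$$
The first condition places $x$ in the upper tail of $\lambda(0)$. For $p\asymp n$ it says that $\kappa/n^{1/3}\to\infty$. The second condition holds whenever $\log(1/q)=O(n)$, by (A.1) below.

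Let $F_{d,d}$ have Fisher's distribution with $d$ and $d$ degrees of freedom. The *clustering factor* is
$$\nu=\nu_\beta(r)=\exp\Big\{-2\sum_{k=1}^\infty\frac1k\,P(F_{\beta k,\beta k}>r)\Big\}.\tag{2.1}$$
Lemma 10 shows that
$$\nu_2(r)=(1-1/r)^2,\qquad \nu_\beta(r)\sim\tfrac\beta2(r-1)^2\quad(r\downarrow1).\tag{2.2}$$

### 2.2. Tail probability of a finite scan

**Theorem 1.** *Assume (A). If $M\nu\to\infty$ and $M\nu q\to0$, then*
$$P\Big(\max_{0\le t<M}\lambda(t)>x\Big)\sim M\nu q .$$

**Remark 1.** A scan of $M$ windows thus acts like $M\nu$ independent tests. Under (A), the condition $M\nu\to\infty$ holds for every $M\ge n$.

### 2.3. The run length and the scan maximum

**Theorem 2.** *Assume (A) and $n\nu q\to0$. Then $\nu q\,\tau$ converges to the standard exponential law, in distribution and in all moments. In particular,*
$$E\tau\sim\frac1{\nu q}.$$

**Theorem 3.** *Assume (A), $T/n\to\infty$ and $T\nu q\to1$. Then, for every real $v$,*
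$$P\Big(\theta\big(\max_{0\le t<T}\lambda(t)-x\big)\le v\Big)\to\exp(-e^{-v}).$$

**Remark 2.** To attain a prescribed average run length $T\gg n$, one solves $\nu q=1/T$ for $x$. This requires the tail of one Wishart matrix and no simulation of the monitoring process.

**Remark 3.** The results concern Gaussian noise and come without a rate of convergence. The condition $n\nu q\to0$ says that the run length is much longer than the window. We do not prove an exponential limit without it.

## 3. Examples

*Thresholds near the edge.* Write $\kappa=s(\sqrt n+\sqrt p)^{4/3}(np)^{-1/6}$, so that $s$ is the Tracy–Widom variable. If $s\to\infty$ and $\kappa=o(\sqrt{np})$, then (A) holds and
$$\nu\sim2\beta s\,n^{-2/3}\Big(\frac{\sqrt p}{\sqrt n+\sqrt p}\Big)^{2/3}.$$
For $p\asymp n$, treating the windows as independent therefore understates $E\tau$ by a factor of order $n^{2/3}/s$.

*Large deviations.* If $p/n$ converges and $x/n$ has a finite limit above the edge, then $\nu$ has a limit in $(0,1)$. For example, $p=n$ and $x=4.5n$ give $r=2$. For complex data we then have $E\tau\sim4/q$.

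*Very high dimension.* If $p/n\to\infty$ and $x=p+y\sqrt{np}$ with $y>2$, then $\sqrt r\to(y+\sqrt{y^2-4})/2$.

*Fixed dimension.* If $p$ is fixed and $x=n+z\sqrt{2n/\beta}$ with $1\ll z\ll\sqrt n$, then $\nu\sim z^2/n$. This is the familiar factor for Gaussian moving sums.

## 4. Proof of Theorems

**Outline of proofs.** Let $a<b$ be the roots of $nw^2-(x+n-p)w+x$. Then
$$a>1,\qquad nab=x,\qquad n(a-1)(b-1)=p,\qquad n(b-a)=\Delta,\qquad r=b/a.$$
Put $\delta=r-1$ and $\mu=1-1/a$. Since $\sqrt r+1/\sqrt r=(x+n-p)/\sqrt{nx}$, assumption (A) makes $r$ bounded. It also gives $x\asymp n+p$.

The identities $\kappa=n(\sqrt{b-1}-\sqrt{a-1})^2$ and $b-1=a(\delta+\mu)$ yield
$$\theta b=r\theta a=\frac{\beta\delta}2,\qquad N\asymp\frac{n\delta^3}{\delta+\mu},\qquad \theta x\ge\frac{\beta\kappa}2.\tag{4.1}$$
In particular, $\theta\le C\delta$ and $n\delta^2\ge cN\to\infty$. By (2.2), $\nu\asymp\delta^2$.

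Moving $x$ by at most $\kappa/2$ preserves (A) and changes $\theta$ and $N$ by bounded factors. Moving it by $o(\kappa)$, for instance by $O(1/\theta)$, changes $\theta,\delta,N$ and $\nu$ by factors $1+o(1)$.

Set $Y_t=\theta(\lambda(t)-x)$. During a cluster, $Y_t$ is compared with the random walk
$$S_k=\frac{\beta\delta}2\sum_{j=1}^k\Big(\frac{\xi_j'}r-\xi_j\Big),\tag{4.2}$$
where the $\xi_j,\xi_j'$ are independent with the law of $\chi^2_\beta/\beta$. The variable $\xi'_j$ represents an arriving observation and $\xi_j$ a departing one. The Appendix proves four estimates.

**(E1)** Given $Y_0>0$, the law of $Y_0$ converges in total variation to the standard exponential law. Also, $\bar F(x+v/\theta)\sim qe^{-v}$ for each real $v$.

**(E2)** The walk can be constructed, independently of $Y_0$, so that whenever $k\delta^2=O(1)$,
$$P\big(\{Y_k>0\}\,\triangle\,\{Y_0+S_k>0\}\mid Y_0>0\big)\to0.$$

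**(E3)** If $k\delta^2\le1$ and $0\le d<d+\varepsilon\le1$, then
$$P(Y_0>-d,\ Y_k\le-d-\varepsilon)\le Cq\big\{(k\delta^2)^2\varepsilon^{-4}+\delta^2N^{-2/5}\big\}.$$

**(E4)** There is a constant $C_1$ such that, for $K\ge1$, $0<y\le K$ and $k\delta^2\ge C_1K$,
$$P(Y_k>0\mid Y_0=y)\le Ce^{-ck\delta^2}+Cq+CN^{-6/5}\Big(1+\frac{\mu k}{n\delta}\Big)^{-2}1_{\{k<n\}}.$$

We first count clusters on a grid and then refine the grid. This scheme is standard in extreme value theory; see Pickands (1969), O'Brien (1987) and Albin (1990).

**Proof of Theorem 1.**

*Step 1: a grid.* Let $m\delta^2$ have a finite positive limit, and let $J\to\infty$ with $Jq\to0$. We claim that
$$P\Big(\max_{0\le j<J}Y_{jm}>0\Big)=Jq\,\big(\nu^{(m)}+o(1)\big),\qquad \nu^{(m)}=E\Big(1-\exp\sup_{j\ge1}S_{jm}\Big)_+.\tag{4.3}$$
Put $\pi_l=P(Y_{jm}\le0\text{ for }1\le j\le l\mid Y_0>0)$, which decreases in $l$. Decomposing according to the last exceedance shows that the left side of (4.3) equals $q\sum_{l<J}\pi_l$. For fixed $l$, (E1) and (E2) give
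$$\pi_l=E\Big(1-\exp\max_{1\le j\le l}S_{jm}\Big)_++o(1).$$
As $l\to\infty$, this expectation approaches $\nu^{(m)}$ uniformly in $n$, because $Ee^{S_k/2}\le e^{-ck\delta^2}$ by Lemma 10.

Next, (4.1) gives
$$\sum_{j\ge1,\ jm<n}\Big(1+\frac{\mu jm}{n\delta}\Big)^{-2}\le\frac nm\min\Big(1,\frac\delta\mu\Big)\le CN.$$
For fixed $K$ and all sufficiently large fixed $l$, (E1) and (E4) therefore imply
$$0\le\pi_l-\pi_J\le e^{-K}+Ce^{-cl}+CJq+CN^{-1/5}+o(1).$$
Letting $n$, $l$ and $K$ tend to infinity, in that order, proves (4.3).

By passing to subsequences, we may assume that $\delta$ converges. If its limit is positive, then (4.3) with $m=1$ proves the theorem, since $\nu^{(1)}=\nu$ by Lemma 10. Assume from now on that $\delta\to0$.

*Step 2: between grid points.* Fix a small $u_0>0$. Choose $m=2^h$ so that, along a further subsequence, $\beta m\delta^2\to u^2\in[u_0^2,2u_0^2]$. Fix $\varepsilon\in(0,1)$. For $0\le i<h$, put
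$$\varepsilon_i=(2^{1/8}-1)\,\varepsilon\,2^{-(h-i)/8},$$
and let $d_i=\sum_{j<i}\varepsilon_j$. Then $d_0=0$ and $d_h\le\varepsilon$.

Suppose that $Y_t>0$ for some $0<t<m$, but $Y_m\le-\varepsilon$. Let $t_i$ be the least multiple of $2^i$ that is at least $t$. Then $t_0=t$ and $t_h=m$. Hence there is an $i$ with
$$Y_{t_i}>-d_i,\qquad Y_{t_{i+1}}\le-d_i-\varepsilon_i,\qquad t_{i+1}=t_i+2^i.$$
There are at most $2^{h-i}$ choices of $t_i$. By stationarity and (E3),
$$\begin{aligned}P\Big(\max_{0<t<m}Y_t>0,\ Y_m\le-\varepsilon\Big)&\le Cq\sum_{i<h}2^{h-i}\big\{(2^i\delta^2)^2\varepsilon_i^{-4}+\delta^2N^{-2/5}\big\}\\&\le q\,\{Cu^4\varepsilon^{-4}+o(1)\},\end{aligned}\tag{4.4}$$
where $C$ does not depend on $u$ or $\varepsilon$.

*Step 3: refining the grid.* Write $P_M$ for the probability in the theorem. Lemma 10 gives $\nu^{(m)}\to\Psi(u)$, where $\Psi(u)\sim u^2/2$ as $u\to0$. Also $m\nu\to u^2/2$.

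A lower bound for $P_M$ is given by (4.3). For an upper bound, apply (4.3) at the threshold $x-\varepsilon/\theta$, use (E1), and add (4.4) over the grid intervals. This yields
$$\frac{2\Psi(u)}{u^2}-o(1)\le\frac{P_M}{M\nu q}\le e^\varepsilon\,\frac{2\Psi(u)}{u^2}+Cu^2\varepsilon^{-4}+o(1).$$
Let $u_0\to0$ and then $\varepsilon\to0$. ∎

**Proof of Theorem 2.** Choose $M$ with $M/n\to\infty$ and $M\nu q\to0$. Theorem 1 gives $P_M\sim M\nu q$ and $P_n\sim n\nu q$.

Divide time into blocks of length $M$, separated by gaps of length $n$. Different blocks involve disjoint observations and are independent. With $l=T/(M+n)$, it follows that
$$(1-P_M)^{\lceil l\rceil}-\lceil l\rceil P_n\le P(\tau\ge T)\le(1-P_M)^{\lfloor l\rfloor}.$$
For $T=\lceil s/(\nu q)\rceil$, both sides converge to $e^{-s}$. The upper bound also gives $P(\nu q\tau>s)\le Ce^{-s/2}$ for all $s$, so all moments converge. ∎

**Proof of Theorem 3.** At the threshold $x+v/\theta$, the product $\nu q$ is multiplied by $e^{-v}+o(1)$, by (E1). Apply Theorem 2 at this threshold. ∎

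## Appendix A. Auxiliary Lemmas

Assume (A) throughout. Put
$$\eta=\kappa N^{-1/5},\qquad \phi(\lambda)=\frac1{\max(x-\lambda,\eta)},$$
so that $\theta\eta=N^{4/5}$.

The *spectrum* of a matrix $Z$ is the decreasing list of eigenvalues of $Z^*Z$. Spectra are ordered coordinatewise. A random matrix is *invariant* if its law is unchanged by left and right multiplication by unitary matrices over $\mathbb F$. To *refresh* some of its rows is to replace them by independent standard Gaussian rows.

**Lemma 1.** *We have $q\le Ce^{-cN}$. Consequently, $\bar F(x-\eta)\le Ce^{-cN}$.*

*Proof.* Write $x_+=(\sqrt n+\sqrt p)^2$. Theorem 2 of Ledoux and Rider (2010) states that, for $0<\varepsilon\le1$,
$$\bar F(x_+(1+\varepsilon))\le C\exp\Big\{-c\sqrt{np}\,\varepsilon^{3/2}\min\Big(\varepsilon^{-1/2},\Big(\frac{n\vee p}{n\wedge p}\Big)^{1/4}\Big)\Big\}.$$
This proves the first bound when $\kappa\le\sqrt{np}$. Otherwise $N\asymp\kappa^2/x$, and we use the standard inequality
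$$\bar F(x)\le\exp\{-\beta(\sqrt x-\sqrt{x_+})^2/2\}\tag{A.1}$$
(Aubrun and Szarek, 2017, Chapter 6). For the second bound, apply the first at $x-\eta$. ∎

Let $\Pi_y^{n',p'}$ be the law on $n'\times p'$ matrices whose density with respect to the standard Gaussian law is proportional to
$$\det(y-Z^*Z)^\beta\,1_{\{\|Z\|^2<y\}}.$$
Part (a) of the next lemma is the density factorization used by Jiang, Leder and Xu (2017). Positive dependence of Wishart eigenvalues, which underlies part (b), goes back to Dykstra and Hewett (1978).

**Lemma 2.**

*(a) Given $\lambda(0)=y$, the $n\times p$ data matrix has the law of $\sqrt y\,uv^*+UZV^*$. Here $(u,U)$ and $(v,V)$ are Haar unitary, $Z\sim\Pi_y^{n-1,p-1}$, and the three are independent. Given the spectrum of $Z$, the density of $\lambda(0)$ on $y>\|Z\|^2$ is proportional to*
$$y^{\beta(n-p+1)/2-1}e^{-\beta y/2}\det(y-Z^*Z)^\beta.\tag{A.2}$$

*(b) The spectrum under $\Pi_y^{n',p'}$ increases stochastically with $y$ and is dominated by the Gaussian spectrum. A Gaussian matrix with at most $n$ rows and $p$ columns satisfies $P(\lambda_j>s)\le\bar F(s)^j$.*

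*(c) If rows of an invariant matrix are refreshed, the resulting spectrum increases stochastically with the original spectrum.*

*Proof.* Part (a) follows from invariance and from separating the factors of (1.1) that contain $\lambda_1$.

For (b), the function $(s-t)_+^\beta$ is totally positive of order two. The eigenvalue densities under the Gaussian law and under $\Pi_y$ are therefore multivariate totally positive of order two. By the FKG inequality (Karlin and Rinott, 1980), multiplying such a density by a decreasing function makes the law stochastically smaller. Both $\prod_i(y-\lambda_i)_+^\beta$ and, for $y'<y$, the function $\prod_i\{(y'-\lambda_i)_+/(y-\lambda_i)\}^\beta$ are decreasing. This gives the two comparisons. The bound on $\lambda_j$ follows by conditioning on $\lambda_1$ and using induction.

For (c), write the matrix as $O_1\Sigma O_2$ with independent Haar factors. The nonzero spectrum of the retained rows consists of the nonzero eigenvalues of a compression of $\Sigma\Sigma^*$. It therefore increases with $\Sigma$. Let $\Lambda$ be the diagonal matrix of this spectrum, and let $R$ hold the new rows. The final spectrum has the law of the eigenvalues of $\Lambda+R^*R$, and these increase with $\Lambda$. ∎

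**Lemma 3.** *Let $W=Z^*Z$, where $Z$ is a standard Gaussian $n'\times p'$ matrix with $n-2\le n'\le n$ and $p-1\le p'\le p$. There is a random variable $\Xi\ge0$ with $E\Xi^2\le CN^{-6/5}$ such that*
$$|\operatorname{tr}\phi(W)-\mu|+\eta\operatorname{tr}\phi(W)^2\le\theta\,(CN^{-1/5}+\Xi).$$

*Proof.* Deleting a row or a column lowers $\operatorname{tr}\phi$ by at most $1/\eta=\theta N^{-4/5}$ and does not raise $\operatorname{tr}\phi^2$. So we may take $(n',p')=(n,p)$.

Define
$$\Delta(z)=\sqrt{(z-n-p)^2-4np},\qquad \mu_\pm(z)=\frac{z-n+p\pm\Delta(z)}{2z}.$$
Then $\mu_-(x)=\mu$, $\mu_+(x)=1-1/b$, and $\mu_\pm'=(1\pm\Delta'-2\mu_\pm)/(2z)$. On the disc $|z-x|\le\kappa/2$ we have $|\Delta(z)|\le C\Delta$ and $|\mu_\pm'|\le C\theta/\kappa$.

Fix $z=x+i\eta$, and put $G=\operatorname{tr}(z-W)^{-1}$ and $D=|G-\mu_-(z)|$. The derivative bound gives $|\mu_-(z)-\mu|\le C\theta N^{-1/5}$. We claim that
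$$ED^2\le C\theta^2N^{-6/5}.\tag{A.3}$$
The argument is a second-moment version of the loop equation method of Bourgade, Mody and Pain (2022).

The quantities $D,\theta,\kappa$ are unchanged when $n$ and $p$ are exchanged. In proving (A.3), we may thus assume $n\ge p$. Then $b\le x/n\le C$. Since $\Delta'(x)\ge\max(1,\Delta/(2\kappa))$, we get
$$\mu_+'(x)=\frac{\Delta'(x)-1+2/b}{2x}\ge\frac{c\theta}\kappa .$$
Cauchy's estimate and Taylor's formula now give $\operatorname{Im}\mu_+(z)\ge c\theta N^{-1/5}$. Because $\operatorname{Im}G\le0$, the quantity
$$Q=zG^2-(z-n+p)G+p=z\,(G-\mu_-(z))(G-\mu_+(z))$$
satisfies
$$|Q|\ge cx\theta N^{-1/5}D.\tag{A.4}$$

Integrate by parts in (1.1) with the vector field $\lambda_i/(z-\lambda_i)$ and the test function $\bar Q$. The field vanishes at zero, so there is no boundary term. With $G_2=\operatorname{tr}(z-W)^{-2}$, the result is
$$E\Big[\bar Q\Big\{\frac\beta2Q+\Big(1-\frac\beta2\Big)(zG_2-G)\Big\}+\sum_i\frac{\lambda_i}{z-\lambda_i}\,\frac{\partial\bar Q}{\partial\lambda_i}\Big]=0.$$
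We have $\sum_i|z-\lambda_i|^{-2}=|\operatorname{Im}G|/\eta\le C(D+\theta)/\eta$. Using also $\theta x\ge c\eta$, we obtain
$$|zG_2-G|\le\frac{Cx(D+\theta)}\eta,\qquad \Big|\frac{\partial\bar Q}{\partial\lambda_i}\Big|\le\frac{Cx(D+\theta)}{|z-\lambda_i|^2},\qquad\Big|\frac{\lambda_i}{z-\lambda_i}\Big|\le\frac{Cx}\eta.$$
Hence $E|Q|^2\le Cx^2\eta^{-2}E(D+\theta)^2$. Together with (A.4), this gives $ED^2\le CN^{-6/5}(ED^2+\theta^2)$, which proves (A.3).

Let $\mathcal N$ count the eigenvalues above $x-\eta$. Lemmas 1 and 2(b) give $E\mathcal N^2\le C$. Comparing the summands for each eigenvalue shows that
$$\operatorname{Re}G\le\operatorname{tr}\phi(W)\le\operatorname{Re}G+|\operatorname{Im}G|+\frac{2\mathcal N}\eta,\qquad \eta\operatorname{tr}\phi(W)^2\le2|\operatorname{Im}G|+\frac{\mathcal N}\eta.$$
Take $\Xi=C(D+\mathcal N/\eta)/\theta$. ∎

**Lemma 4.** *Let $n'\in\{n-1,n-2\}$ and $y\ge x-\eta$. Refresh any fixed set of rows, possibly empty, of $Z\sim\Pi_y^{n',p-1}$. Call the result $\tilde Z$, and put $\tilde W=\tilde Z^*\tilde Z$. Uniformly in these choices,*
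$$P(\|\tilde W\|>x-\eta)\le Ce^{-cN},$$
$$E(\operatorname{tr}\phi(\tilde W)-\mu)^2+\eta^2E\big(\operatorname{tr}\phi(\tilde W)^2\big)^2\le C\theta^2N^{-2/5}.$$

*Proof.* By Lemma 2(b,c), the spectrum of $\tilde Z$ is dominated by a Gaussian spectrum. Since $\phi$ is increasing, Lemmas 1 and 3 give everything except the bound on $E(\mu-\operatorname{tr}\phi(\tilde W))_+^2$.

Let $H$ be the conditional expectation of $(\mu-\operatorname{tr}\phi(\tilde W))_+^2$ given the spectrum of $Z$. It is a decreasing function of that spectrum, by Lemma 2(c).

Consider a Gaussian $(n'+1)\times p$ matrix with spectrum $(\lambda_i)$. Lemma 2(a,b) shows that the spectrum of $Z$ dominates the law of $(\lambda_2,\lambda_3,\dots)$ given $\lambda_1\le y$. The conditioning event has probability at least $1/2$. Let $Z^\circ$ be an $n'\times(p-1)$ submatrix, with spectrum $(\lambda_i^\circ)$. By interlacing,
$$EH\le2EH(\lambda_2,\lambda_3,\dots)\le2EH(\lambda_2^\circ,\lambda_3^\circ,\dots,0).$$
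The last list is the spectrum of $Z^\circ$ with its top singular component removed. This is an invariant matrix that differs from a Gaussian matrix by rank one. After refreshing, the difference still has rank at most one, so it lowers $\operatorname{tr}\phi$ by at most $1/\eta$. Lemma 3 completes the proof. ∎

Jiang, Leder and Xu (2017) obtained an exponential approximation for the overshoot at thresholds proportional to $p$, when $p/n^{5/3}\to\infty$. We need it throughout the range (A).

**Lemma 5.** *Estimate (E1) holds. Moreover,*
$$\bar F(x-d)\le Cqe^{C\theta d}\qquad(0\le d\le\kappa/2).\tag{A.5}$$

*Proof.* Given $\lambda(0)>x$, the law of $Z$ in Lemma 2(a) is a mixture of the laws $\Pi_y^{n-1,p-1}$ with $y>x$. By Lemma 4, with probability tending to one,
$$\|Z\|^2\le x-\eta,\qquad\operatorname{tr}\phi(Z^*Z)=\mu+o(\theta),\qquad\operatorname{tr}\phi(Z^*Z)^2=o(\theta^2).$$
Fix such a spectrum. The density (A.2) is log-concave, since $\operatorname{tr}(y-Z^*Z)^{-2}\ge(p-1)/y^2$. For $y=x+v/\theta$ with $v\ge0$ bounded, its logarithmic derivative is
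$$\frac{\beta(n-p+1)/2-1}y-\frac\beta2+\beta\operatorname{tr}(y-Z^*Z)^{-1}=\frac\beta2\Big(\frac{n-p}x-1+2\mu\Big)+o(\theta)=-\theta+o(\theta).$$
Here we used $\theta^2x\ge cN$. This proves the total variation convergence.

Applying this conclusion at $x$, or at $x+v/\theta$ if $v<0$, gives the second assertion of (E1). The conclusion also holds along every sequence $x'\in[x-\kappa/2,x]$. Thus $\bar F(x')\le3\bar F(x'+c/\theta)$ uniformly on that interval. Iteration gives (A.5). ∎

We now compare two windows. Condition on $\lambda(0)=y$, write $P_y$ for the conditional law, and use Lemma 2(a). For $1\le k<n$, define
$$\alpha=\sum_{s=1}^k|u_s|^2,\qquad\chi=\sum_{s=n+1}^{n+k}|X_s^*v|^2,\qquad T(w)=\frac{y(1-\alpha)}{1-\alpha w}+\frac\chi{1-w}\quad(0\le w<1).$$
The function $T$ is increasing. With $\gamma=a(w-\mu)$, the identities (4.1) give
$$\theta\,(T(w)-y)=\frac{\beta\delta}2\Big\{\frac\chi{r(1-\gamma)}-\frac yx\,\frac{n\alpha(1-\gamma)}{1-\alpha w}\Big\}.\tag{A.6}$$

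**Lemma 6.** *There are random variables $w_-\in[0,\mu]$ and $w_+\in[\mu,\infty]$, independent of $(\alpha,\chi)$, with the following properties.*

*(a) For each $z\le x$, almost surely, $\lambda(k)\le z$ implies $T(w_-)\le z$. If $w_+<1$ and $T(w_+)\le x$, then $\lambda(k)\le x$.*

*(b) Put $\gamma_\pm=a(w_\pm-\mu)$ and fix $K$. Uniformly in $k$ and in $|y-x|\le K/\theta$, we have $\gamma_\pm/\delta\to0$ in probability, and*
$$P_y(|\gamma_-|>s)\le C_K\delta^2N^{-2/5}(1+s^{-2})\qquad(s>0).$$

*Proof.* Write $u=\sqrt\alpha\,u_R+\sqrt{1-\alpha}\,u_J$. Here $u_R$ and $u_J$ are unit vectors supported on the departing and the retained rows, respectively.

Choose an orthonormal basis of $u^\perp$ in three parts. The first is the vector $\sqrt\alpha\,u_J-\sqrt{1-\alpha}\,u_R$. It is followed by $n-k-1$ vectors supported on the retained rows and $k-1$ vectors supported on the departing rows. In this basis, let $g^*$ be the first row of $Z$ and let $Z_0$ consist of its other rows. By invariance, the law of $Z$ is unchanged, and $Z$ remains independent of $u$.

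Take $v$ as the first coordinate vector. Rotate the $k$ arriving rows so that their first column becomes $(\sqrt\chi,0,\dots,0)^\top$. The data matrix of window $k$ then has the same spectrum as
$$\begin{pmatrix}\sqrt{y(1-\alpha)}&\sqrt\alpha\,g^*\\ \sqrt\chi&h^*\\0&\tilde Z\end{pmatrix}.\tag{A.7}$$
Here $h$ is an independent standard Gaussian vector, and $\tilde Z$ is $Z_0$ with $k-1$ rows refreshed. The triple $(g,h,\tilde Z)$ is independent of $(\alpha,\chi)$.

Put $\tilde W=\tilde Z^*\tilde Z$ and define the $2\times2$ matrices
$$M_z=(g,h)^*(z-\tilde W)^{-1}(g,h),\qquad M_\phi=(g,h)^*\phi(\tilde W)(g,h).$$
Let $f$ consist of the first two entries of the first column of (A.7), and let $B=\operatorname{diag}(\sqrt\alpha,1)$. For $z>\|\tilde W\|$, taking a Schur complement gives
$$\lambda(k)\le z\iff ff^*/z+BM_zB\preceq I_2.\tag{A.8}$$

Set $w_-=\mu\wedge\lambda_{\min}(M_\phi)$. Set $w_+=\mu\vee\lambda_{\max}(M_x)$ if $\|\tilde W\|<x$, and $w_+=\infty$ otherwise. For $0\le w<1$, the inequality $ff^*/z+wB^2\preceq I_2$ is equivalent to $T(w)\le z$. We also have $\|\tilde W\|\le\lambda(k)$, and $M_z\succeq M_\phi$ when $\|\tilde W\|<z\le x$. Part (a) now follows from (A.8).

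For (b), let $\hat P$ be the law under which $Z_0\sim\Pi_y^{n-2,p-1}$ and $g$ is an independent standard Gaussian vector. Put $A=g^*(y-Z_0^*Z_0)^{-1}g$. The rank-one determinant formula gives
$$\frac{dP_y}{d\hat P}=\frac{(1-A)_+^\beta}{\hat E(1-A)_+^\beta}.$$
Write $\phi_0=\phi(Z_0^*Z_0)$. Then
$$A\ge g^*\phi_0g-(K/\theta)\,g^*\phi_0^2g.$$
On the event $\|Z_0\|^2\le x-\eta$, we also have $A\le g^*\phi_0g+(2K/\theta)\,g^*\phi_0^2g$.

Lemma 4 and the variance formula for Gaussian quadratic forms show that $(A-\mu)/\theta\to0$ in $\hat P$-probability, and that
$$\hat E(\mu-A)_+^2\le C_K\theta^2N^{-2/5}.$$
Since $1-\mu=1/a$ and $\theta\le C/a$, we get $\hat E(1-A)_+^\beta\ge ca^{-\beta}$. As $\beta\le2$, the likelihood ratio is thus at most $C+Ca^2(\mu-A)_+^2$. Consequently, every event $\mathcal E$ satisfies
$$P_y(\mathcal E)\le C\hat P(\mathcal E)+C_K\delta^2N^{-2/5}.\tag{A.9}$$

Under $\hat P$, the vectors $g,h$ are independent of $\tilde W$. Lemma 4 therefore gives
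$$\hat E\|M_\phi-\mu I_2\|^2\le C\theta^2N^{-2/5}.$$
It also gives $M_x=M_\phi$ with probability tending to one. Since $a\theta\asymp\delta$, part (b) follows from (A.9) and Chebyshev's inequality. ∎

**Lemma 7.** *Estimate (E2) holds.*

*Proof.* On an extension of the probability space, write $u=\omega/\|\omega\|$ with $\omega$ standard Gaussian in $\mathbb F^n$. Define (4.2) by $\xi_j=|\omega_j|^2$ and $\xi_j'=|X_{n+j}^*v|^2$. These variables are independent of $Y_0$.

Let $Y_0$ be bounded and $k\delta^2=O(1)$. Both $\chi$ and $n\alpha$ are $O_P(\delta^{-2})$. A relative error $o_P(\delta)$ in either term of (A.6) therefore contributes $o_P(1)$.

Lemma 6(b) gives $\gamma_\pm=o_P(\delta)$. By (4.1),
$$\frac yx-1=O\Big(\frac\delta N\Big),\qquad \alpha w_\pm=O_P\Big(\frac\delta N\Big),\qquad\frac n{\|\omega\|^2}-1=O_P(n^{-1/2})=o_P(\delta).$$
Hence $\theta(T(w_\pm)-x)=Y_0+S_k+o_P(1)$. By (E1) and independence, the conditional probability that $|Y_0+S_k|\le\varepsilon$ is at most $2\varepsilon+o(1)$. Now apply Lemma 6(a) with $z=x$. ∎

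**Lemma 8.** *Estimate (E3) holds.*

*Proof.* Lemma 2(b,c) shows that $P_y(\lambda(k)\le z)$ decreases with $y$. Since $P(Y_0>-d)\le Cq$, it suffices to bound this probability at $y=x-d/\theta$ and $z=y-\varepsilon/\theta$. By Lemma 6(a), the event then implies $\theta(T(w_-)-y)\le-\varepsilon$.

Put $\rho=k\delta^2\le1$. We have $P(\alpha>1/2)\le C(k/n)^2\le C\rho^2$. If $\alpha\le1/2$, then (A.6) gives
$$\theta(T(w_-)-y)\ge\frac{\beta\delta}2\Big(\frac\chi r-n\alpha\Big)-C\delta(\chi+n\alpha)\alpha\mu-C\delta(\chi+n\alpha)|\gamma_-|.$$
The variables $\chi$ and $n\alpha$ have mean $k$ and fourth central moment at most $Ck^2$. The first term on the right thus has fourth moment at most $C\rho^2$. The second term has second moment at most
$$C\rho^2\Big(\frac{\mu k}{n\delta}\Big)^2\le C\rho^2,$$
by (4.1).

For the third term, condition on $(\alpha,\chi)$ and apply Lemma 6(b). The probability that its size exceeds $\varepsilon/3$ is at most $C\delta^2N^{-2/5}+C\rho^2\varepsilon^{-2}$. Markov's inequality for the first two terms completes the proof. ∎

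**Lemma 9.** *Estimate (E4) holds.*

*Proof.* For $k\ge n$ the windows are independent, so suppose $k<n$. We use $y\in(x,x+K/\theta]$ for the value of $\lambda(0)$.

By Lemma 2(b,c), replacing $Z$ in Lemma 2(a) by a standard Gaussian matrix can only increase the probability that $\lambda(k)>x$. Make this replacement. Formula (A.7) and Lemma 6(a) remain valid, and $g,h,\tilde Z$ are now independent and Gaussian.

Put $\varepsilon=c_1(\delta+\mu k/n)$, where $c_1$ is a small constant. Standard chi-square tail bounds show that, outside an event of probability $Ce^{-ck\delta^2}$,
$$\chi\le k(1+\varepsilon),\qquad n\alpha\ge k(1-\varepsilon).$$
Suppose also that $\gamma_+\le\varepsilon$. Replacing $y$ by $x$ lowers $T$ by at most $y-x$. So (A.6) yields
$$\theta(T(w_+)-x)\le K+\frac{\beta\delta k}2\Big\{-\frac\delta r-\frac{\mu k}n+10\varepsilon\Big\}\le K-ck\delta^2.$$
The right side is negative if $C_1$ is large enough, and then $\lambda(k)\le x$.

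Set $L=\varepsilon/(a\theta)$, so that $L\asymp1+\mu k/(n\delta)$. It remains to prove that
$$P(w_+>\mu+\theta L)\le Cq+CN^{-6/5}L^{-2}.\tag{A.10}$$

Let $\tilde\lambda_i$ be the eigenvalues of $\tilde W$. We have $P(\tilde\lambda_1\ge x)\le q$. Lemma 2(b), (A.5) and Lemma 1 give
$$P(\tilde\lambda_2>x-\eta)\le Cq^2e^{CN^{4/5}}\le q.$$
Outside these two events,
$$\lambda_{\max}(M_x)\le\lambda_{\max}(M_\phi)+\frac\Gamma{x-\tilde\lambda_1}\,1_{\{\tilde\lambda_1>x-\eta\}}.$$
Here $\Gamma$ is the sum of the squared projections of $g$ and $h$ on the top eigenvector. It is independent of $\tilde W$ and satisfies $P(\Gamma>s)\le Ce^{-s/4}$.

Split the range of $x-\tilde\lambda_1$ into intervals of length $1/\theta$ and use (A.5). The probability that $\tilde\lambda_1<x$ and the last term exceeds $\theta L/2$ is at most
$$Cq\sum_{j\ge0}e^{Cj-jL/8}.$$
This is at most $Cq$ when $L$ exceeds a constant $L_0$. For $L\le L_0$, we use instead the bound $\bar F(x-\eta)\le Ce^{-cN}\le CN^{-6/5}L^{-2}$.

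Finally, Lemma 3 gives $P(\Xi>L/8)\le CN^{-6/5}L^{-2}$. On the complementary event,
$$|\operatorname{tr}\phi(\tilde W)-\mu|\le\theta L/4,\qquad\operatorname{tr}\phi(\tilde W)^2\le\theta L/\eta.$$
Given $\tilde W$, the fourth moment of $\|M_\phi-\operatorname{tr}\phi(\tilde W)I_2\|$ is at most $C(\operatorname{tr}\phi(\tilde W)^2)^2$. On this event, the conditional probability that $\lambda_{\max}(M_\phi)>\mu+\theta L/2$ is therefore at most $C(\theta\eta L)^{-2}=CN^{-8/5}L^{-2}$. This proves (A.10). ∎

**Lemma 10.** *The walk (4.2) satisfies $Ee^{S_k/2}\le e^{-ck\delta^2}$, and*
$$\nu^{(m)}=\exp\Big\{-2\sum_{j\ge1}\frac1jP(S_{jm}>0)\Big\}.\tag{A.11}$$
*In particular $\nu^{(1)}=\nu$, and (2.2) holds. If $\delta\to0$ and $\beta m\delta^2\to u^2>0$, then*
$$\nu^{(m)}\to\Psi(u):=\exp\Big\{-2\sum_{j\ge1}\frac1j\,\Phi\Big(-\frac{u\sqrt j}2\Big)\Big\},$$
*where $\Phi$ is the standard normal distribution function. Moreover, $\Psi(u)\sim u^2/2$ as $u\to0$.*

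*Proof.* Direct calculation gives $Ee^{S_1}=1$ and $Ee^{S_1/2}=\{4r/(1+r)^2\}^{\beta/2}$. Tilting the law of $S_k$ by $e^{S_k}$ produces the law of $-S_k$. Hence
$$Ee^{S_k^+}=2-2P(S_k>0).$$
Let $H_l=E\exp\max_{0\le j\le l}S_{jm}$. Separating the first increment gives
$$H_l-H_{l-1}=E\Big(1-\exp\max_{1\le j\le l}S_{jm}\Big)_+\longrightarrow\nu^{(m)}.$$
The identity of Spitzer (1956) states that, for $0<s<1$,
$$\sum_{l\ge0}s^lH_l=\exp\Big\{\sum_{j\ge1}\frac{s^j}jEe^{S_{jm}^+}\Big\}=(1-s)^{-2}\exp\Big\{-2\sum_{j\ge1}\frac{s^j}jP(S_{jm}>0)\Big\}.$$
Letting $s\uparrow1$ proves (A.11). Since $P(S_k>0)=P(F_{\beta k,\beta k}>r)$, we obtain $\nu^{(1)}=\nu$.

The limit $\Psi(u)$ follows from the central limit theorem and dominated convergence. The asymptotics $\Psi(u)\sim u^2/2$ are classical (Siegmund, 1985, Chapter IV).

Put $u_1=2|ES_1|/\operatorname{sd}(S_1)$, so that $u_1\sim\sqrt\beta\,\delta$ as $\delta\to0$. By the Berry–Esseen theorem, $|P(S_j>0)-\Phi(-u_1\sqrt j/2)|\le Cj^{-1/2}$. For each fixed $j$, both probabilities tend to $1/2$. Thus $\nu/\Psi(u_1)\to1$, which is the second formula in (2.2).

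Finally, the Sparre Andersen identity gives $\sqrt\nu=P(S_k\le0\text{ for all }k)$. For $\beta=2$, this is the probability of no waiting in an $M/M/1$ queue with load $1/r$, which equals $1-1/r$. ∎
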